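\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Totally umbilical hypersurfaces in homogeneous manifolds]{The classification of totally umbilical hypersurfaces in homogeneous manifolds of arbitrary dimension}
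\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the totally umbilical, non totally geodesic hypersurfaces of locally homogeneous Riemannian manifolds of any dimension $n\geq3$. They exist if and only if the ambient space is locally conformally flat or locally homothetic to a member of an explicit one-parameter family of solvable Lie groups. Together with Nikolayevsky's description of the totally geodesic ones, this completes the classification of totally umbilical hypersurfaces in homogeneous Riemannian manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A hypersurface $\Sigma$ of a Riemannian manifold $M$, with unit normal $N$, is \emph{totally umbilical} if there is a function $\lambda$ on $\Sigma$ such that $\nabla_XN=-\lambda X$ for every tangent vector $X$. We call $\lambda$ the \emph{umbilicity function}, and $\Sigma$ is \emph{totally geodesic} when $\lambda=0$. If $M$ has dimension $n\geq3$, this is an overdetermined system, so its solvability says something about $M$. In this paper we solve it when $M$ is homogeneous, or merely locally homogeneous, with no restriction on the dimension or on the group of isometries.

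The previous results on this problem can be grouped as follows.
\begin{itemize}
\item In dimension $3$ the answer is known. Souam and Toubiana~\cite{ST} dealt with $\Sol_3$ and with the spaces whose isometry group has dimension $4$, and Manzano and Souam~\cite{MS} with all the remaining ones. Totally umbilical surfaces with $\lambda\not\equiv0$ occur only in space forms, in $\s^2\times\R$, and in the semidirect products $\R^2\rtimes_A\R$ with $A$ diagonal.
\item Totally geodesic hypersurfaces of simply-connected homogeneous spaces of any dimension were classified by Nikolayevsky~\cite{Nik}. His list is recalled in Corollary~\ref{coro:complete}.
\item For $n\geq4$ and $\lambda\not\equiv0$, results are available for particular classes of ambient spaces.
\begin{itemize}
\item Chen~\cite{Chen} studied locally symmetric spaces. An irreducible one containing a totally umbilical hypersurface has constant curvature. Tsukada~\cite{Tsu} reached the same conclusion when the connected isotropy group acts irreducibly, and Tojo~\cite{Tojo} when $M$ is naturally reductive and $\lambda$ is a non-zero constant (see also the survey~\cite{Chen2}).
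\item Explicit descriptions are known in $\s^{n-1}\times\R$ and $\h^{n-1}\times\R$ (see~\cite{LS,MT,SV} and the references therein), and in $\s^k\times\h^{n-k}$ (see~\cite{JT}).
\item D'haene, Inoguchi and Van der Veken~\cite{DIV} gave the classification in the four-dimensional Thurston geometry $\Sol^4_0$.
\end{itemize}
\end{itemize}

Given $a\in\R$, let $G_a^n$ be $\R\times\R^{n-2}\times\R$, with coordinates $(x,y,z)$ and the metric
\begin{equation}\label{eqn:model}
e^{2az}\,\df x^2+e^{2z}\,|\df y|^2+\df z^2 .
\end{equation}
This is a solvable Lie group with a left-invariant metric. Our results are the following.
\begin{enumerate}
\item In Section~\ref{sec:models} we find all totally umbilical hypersurfaces of $G_a^n$ for $a\notin\{0,1\}$. If $n\geq4$, those which are not totally geodesic are congruent to open subsets of a single complete hypersurface $\Sigma_a$, given by explicit formulas (see Theorem~\ref{thm:models}).
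\item In Section~\ref{sec:general} we prove that a locally homogeneous manifold of dimension $n\geq3$ contains a totally umbilical hypersurface which is not totally geodesic if and only if it is locally homothetic to one of
\[
\R^n,\quad \s^n,\quad \h^n,\quad \s^{n-1}\times\R,\quad \h^{n-1}\times\R,\quad \s^k\times\h^{n-k},\quad G_a^n,
\]
where $2\leq k\leq n-2$ and $a\notin\{0,1\}$ (see Theorem~\ref{thm:main}). Here spheres and hyperbolic spaces have curvature $\pm1$. All these spaces but the last are locally conformally flat, so their totally umbilical hypersurfaces correspond to Euclidean spheres and hyperplanes.
\end{enumerate}
Combining this with~\cite{Nik} gives the full classification in homogeneous spaces (Corollary~\ref{coro:complete}). It also follows that a non-zero constant $\lambda$ is only possible in constant curvature (Corollary~\ref{coro:spheres}), which extends Tojo's theorem to all locally homogeneous manifolds. The mirror symmetries observed in~\cite{MS} persist, since every space in the list admits them.

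The proof does not use any classification of Lie groups. In particular, for $n=3$ it gives a new proof of the part of~\cite{MS} concerning surfaces which are not totally geodesic. We start from the invariant distribution spanned by the normals of all translates of $\Sigma$, which was introduced in~\cite{Nik} for totally geodesic hypersurfaces. The Weyl and Cotton tensors show that it can be taken to be a proper distribution, unless $M$ is conformally flat. The main step is to prove that it then splits $M$ \emph{conformally} as a product on which local isometries act by homotheties. This forces one factor to be flat and the other one to be a surface.

Throughout, manifolds are connected and $n\geq3$. Hypersurfaces are immersed and only assumed to be of class $\mathcal C^2$, and conformal flatness is understood in the local sense.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Totally umbilical hypersurfaces}
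Let $(M,g)$ be a Riemannian $n$-manifold, and write $g=\langle\cdot,\cdot\rangle$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The Schouten operator $P=\frac1{n-2}\bigl(\Ric-\frac{\mathrm{scal}}{2(n-1)}\mathrm{Id}\bigr)$ and the Weyl tensor $W$ are related by
\begin{equation}\label{eqn:weyl}
R(X,Y)Z=W(X,Y)Z+\langle PY,Z\rangle X-\langle PX,Z\rangle Y+\langle Y,Z\rangle PX-\langle X,Z\rangle PY.
\end{equation}
If $n=3$, a local orientation defines the Cotton--York operator $C$ by
\[
C(X\times Y)=(\nabla_XP)Y-(\nabla_YP)X,
\]
which is symmetric and trace-free. Recall that $M$ is conformally flat if and only if $W=0$ (for $n\geq4$) or $C=0$ (for $n=3$). In that case, $W=0$ and $\nabla P$ is totally symmetric.

A submanifold of any dimension is totally umbilical, with mean curvature vector $H$, if its second fundamental form is $\sigma=\langle\cdot,\cdot\rangle H$. This property is conformally invariant, because for $\widetilde g=e^{2h}g$ we have
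\begin{align}
\widetilde\nabla_XY&=\nabla_XY+X(h)Y+Y(h)X-\langle X,Y\rangle\grad h,\label{eqn:conformal-connection}\\
\widetilde\sigma(X,Y)&=\sigma(X,Y)-\langle X,Y\rangle(\grad h)^\perp.\label{eqn:conformal-sigma}
\end{align}
The identities in the next lemma are classical. We include a proof which covers $\mathcal C^2$ hypersurfaces.

\begin{lemma}\label{lemma:codazzi}
A totally umbilical hypersurface $\Sigma\subset M$ of class $\mathcal C^2$ is smooth, and all tangent vectors $X,Y$ satisfy
\begin{equation}\label{eqn:codazzi}
X(\lambda)=\langle PN,X\rangle,\qquad W(X,Y)N=0.
\end{equation}
If $n=3$, then also $\langle CN,N\rangle=0$. Moreover, $\Sigma$ is determined near a point $q$ by $N_q$ and $\lambda(q)$.
\end{lemma}

\begin{proof}
In smooth coordinates of $M$, parametrize $\Sigma$ as a graph $\phi(u)=(u,f(u))$ of class $\mathcal C^r$, $r\geq2$, and denote partial derivatives by subscripts. The fields $N$ and $\phi_i$ and the coefficients of the pulled-back connection are $\mathcal C^{r-1}$, and $\lambda$ is continuous. We can therefore differentiate $\nabla_{\phi_i}N=-\lambda\phi_i$ in the sense of distributions, and get
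\begin{equation}\label{eqn:codazzi-coordinates}
R(\phi_i,\phi_j)N=\lambda_j\phi_i-\lambda_i\phi_j .
\end{equation}
Given $j$, choose $i\neq j$. The $i$-th component of the right-hand side is $\lambda_j$, so $\lambda_j$ is $\mathcal C^{r-1}$. Then $\nabla_{\phi_i}N=-\lambda\phi_i$ shows that $N$ is $\mathcal C^r$, so $f$ is $\mathcal C^{r+1}$. By induction $\Sigma$ is smooth.

Tracing~\eqref{eqn:codazzi-coordinates} gives $\langle\Ric\,N,X\rangle=(n-2)X(\lambda)$, which is the first identity in~\eqref{eqn:codazzi}. The second one follows from~\eqref{eqn:weyl} and~\eqref{eqn:codazzi-coordinates}. The exterior derivative of the $1$-form $\langle PN,\cdot\rangle=\df\lambda$ on $\Sigma$ is $(X,Y)\mapsto\langle(\nabla_XP)Y-(\nabla_YP)X,N\rangle$. It vanishes, so $\langle CN,N\rangle=0$ if $n=3$. Finally, along a geodesic $\gamma$ of $\Sigma$ we have the system of ordinary differential equations
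\[
\nabla_{\gamma'}\gamma'=\lambda|\gamma'|^2N,\qquad\nabla_{\gamma'}N=-\lambda\gamma',\qquad\lambda'=\langle PN,\gamma'\rangle,
\]
so $N_q$ and $\lambda(q)$ determine all geodesics of $\Sigma$ issuing from $q$.
\end{proof}

The second identity in~\eqref{eqn:codazzi} will be used through the following algebraic fact.

\begin{lemma}\label{lemma:algebraic}
Let $R$ be an algebraic curvature tensor on a Euclidean vector space $E$, and let $\cA$ be the set of $N\in E$ such that $R(X,Y)N=0$ for all $X,Y\perp N$.
\begin{itemize}
\item[a)] If $F\subset\cA$ is a subspace and $N\in\cA$ is not orthogonal to $F$, then $F+\R N\subset\cA$.
\item[b)] If $\cA$ contains a connected set of unit vectors spanning $E$, then $R$ has constant sectional curvature.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $R$ as a symmetric operator on $\Lambda^2E$. A vector $N\neq0$ lies in $\cA$ if and only if $R$ preserves the splitting $\Lambda^2(N^\perp)\oplus(N\wedge E)$, that is, if and only if $R$ commutes with the reflection $s_N$ in $N^\perp$. In particular, $\cA$ is a closed cone.

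Let $N,N'\in\cA$ be neither proportional nor orthogonal, and let $\Pi$ be the plane they span. The restrictions of $s_N$ and $s_{N'}$ to $\Pi$ do not commute, so they generate the algebra $\mathrm{End}(\Pi)$. The group generated by $s_N$ and $s_{N'}$ acts on the three summands of
\[
\Lambda^2E=\Lambda^2\Pi\oplus(\Pi\otimes\Pi^\perp)\oplus\Lambda^2(\Pi^\perp)
\]
by the determinant, by copies of the irreducible representation $\Pi$, and trivially. Hence $R$ preserves each summand, and commutes with $\mathrm{End}(\Pi)\otimes\mathrm{Id}$ on the second one. Thus $R$ commutes with $\mathrm O(\Pi)$, and $\Pi\subset\cA$. Item a) follows, since the vectors $u+tN$ with $u\in F$ and $\langle u,N\rangle\neq0$ are dense in $F+\R N$.

Let $\cN$ be a set as in b), and let $F$ be maximal among the subspaces contained in $\cA$ which contain a given vector of $\cN$. By a), $\cN\subset F\cup F^\perp$. As $\cN$ is connected, $\cN\subset F$, so $F=E$. Then $R$ commutes with $\mathrm O(E)$ and is a multiple of the identity.
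\end{proof}

\subsection{Locally homogeneous manifolds}\label{sec:homogeneous}
The manifold $M$ is \emph{locally homogeneous} if any point can be mapped to any other one by an isometry between neighborhoods. In that case, around each $p\in M$ there are Killing fields spanning $T_pM$ (see~\cite{Singer,Tricerri}). Composing their flows, we obtain an open ball $\cU\ni p$ and local isometries $\psi_q$, defined near $p$ and depending smoothly on $q\in\cU$, such that $\psi_q(p)=q$ and $\psi_p=\mathrm{id}$. We write $\df\psi_q$ for the differential of $\psi_q$ at $p$.

Let $K\subset\mathrm O(T_pM)$ be the group of differentials of the local isometries fixing $p$, and let $K_0$ be the path component of the identity. We say that an isometry $\rho$ between connected open subsets of $\cU$ is \emph{admissible} if
\[
(\df\psi_{\rho(q)})^{-1}\circ\df\rho_q\circ\df\psi_q\in K_0
\]
for some $q$ in its domain. This element of $K$ depends continuously on $q$, so the condition then holds for every $q$. Admissible isometries are closed under composition and inversion, and they include the germs at $p$ of the $\psi_q$. They play the role of a connected transitive group of isometries.

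A tensor field or a distribution on $\cU$ will be called \emph{invariant} if it is preserved by all admissible isometries. Invariant functions are constant. An invariant tensor field is smooth and determined by its value at one point, so those of a given type form a finite-dimensional space. Since $K_0$ is connected, admissible isometries preserve orientation, and an invariant line field is spanned by an invariant unit vector field.

The next result is due to Takagi~\cite{Takagi} for homogeneous spaces. We recall the argument, based on Cartan's formula, to make clear that it is local.

\begin{lemma}\label{lemma:takagi}
A locally homogeneous manifold is conformally flat if and only if it is locally homothetic to $\R^n$, $\s^n$, $\h^n$, $\s^{n-1}\times\R$, $\h^{n-1}\times\R$, or $\s^k\times\h^{n-k}$ with $2\leq k\leq n-2$.
\end{lemma}

\begin{proof}
These spaces are well known to be conformally flat. Conversely, take a local orthonormal frame with $Pe_i=p_ie_i$, where the $p_i$ are constant. By~\eqref{eqn:weyl}, the plane spanned by $e_i,e_j$ has curvature $p_i+p_j$. The components
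\[
T_{ijl}=\langle(\nabla_{e_l}P)e_i,e_j\rangle=(p_i-p_j)\langle\nabla_{e_l}e_i,e_j\rangle
\]
of $T=\nabla P$ are totally symmetric, so they vanish unless $p_i,p_j,p_l$ are distinct. For $p_i\neq p_j$, the Ricci identity gives
\begin{align*}
(p_i-p_j)(p_i+p_j)&=(\nabla_{e_j}T)(e_i,e_i,e_j)-(\nabla_{e_i}T)(e_j,e_j,e_i)\\
&=2(p_i-p_j)\sum_{l:\,p_l\neq p_i,p_j}\frac{T_{ijl}^2}{(p_i-p_l)(p_j-p_l)}.
\end{align*}
Divide by $(p_i-p_j)^2$ and sum over all $j$ with $p_j\neq p_i$. The summands on the right are skew-symmetric in $(j,l)$, so $\sum_j(p_i^2-p_j^2)/(p_i-p_j)^2=0$. Choosing $i$ with $|p_i|$ minimal, we find that all eigenvalues equal $\pm p_i$. Hence $T=0$, and $M$ either has constant curvature or is locally a product of two factors with constant curvatures $\pm2p_i$, one of which may be a line.
\end{proof}

\subsection{The groups $G_a^n$}
The metric~\eqref{eqn:model} is left-invariant for the group structure on $\R^{n-1}\rtimes\R$ whose left translations are
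\[
(x,y,z)\mapsto(x_0+e^{-az_0}x,\ y_0+e^{-z_0}y,\ z_0+z).
\]
Writing $y=(y_2,\dots,y_{n-1})$, the fields $E_1=e^{-az}\partial_x$, $E_j=e^{-z}\partial_{y_j}$ and $E_n=\partial_z$ form a left-invariant orthonormal frame. Their covariant derivatives are
\begin{equation}\label{eqn:nabla-model}
\begin{aligned}
\nabla_{E_1}E_1&=-aE_n,&\nabla_{E_1}E_n&=aE_1,\\
\nabla_{E_j}E_j&=-E_n,&\nabla_{E_j}E_n&=E_j\qquad(2\leq j\leq n-1),
\end{aligned}
\end{equation}
and all the others vanish.

Multiplying~\eqref{eqn:model} by $e^{-2z}$, we get the product of $\R^{n-2}$ and a surface of Gaussian curvature $\kappa=a(1-a)e^{2z}$. Such a product is conformally flat if and only if $\kappa=0$ (for $n\geq4$) or $\kappa$ is constant (for $n=3$). Therefore $G_a^n$ is conformally flat only in the cases $G_0^n=\h^{n-1}\times\R$ and $G_1^n=\h^n$.

\begin{remark}\label{rmk:models}
We have $G_{-1}^3=\Sol_3$ and $G_{-2}^4=\Sol^4_0$. For $n=3$ and $a\neq0$, the map
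\begin{equation}\label{eqn:swap}
G_a^3\to G_{1/a}^3,\qquad(x,y,z)\mapsto(ay,ax,az),
\end{equation}
is a group isomorphism and a homothety of ratio $|a|$. For $n\geq4$, distinct values of $a\notin\{0,1\}$ give spaces which are not locally homothetic. Indeed, the curvature operator has eigenvalues $-a^2$, $-a$ and $-1$, with multiplicities $1$, $n-2$ and $\frac12(n-1)(n-2)$, and this list determines $a$ even after rescaling.
\end{remark}

\section{Totally umbilical hypersurfaces in $G_a^n$}\label{sec:models}

Fix $a\notin\{0,1\}$ and set $b=a-1$. We define
\begin{equation}\label{eqn:sigma-a}
\begin{gathered}
\Sigma_a=\{(x(s),y,z(s)):s\in\R,\ y\in\R^{n-2}\},\\
x(s)=\int_0^s(\cosh bt)^{-2-1/b}\,\df t,\qquad z(s)=\frac1b\log\cosh bs.
\end{gathered}
\end{equation}
Since $x(s)$ is strictly increasing and $|z(s)|\to\infty$ as $|s|\to\infty$, this hypersurface is properly embedded, hence complete. For $n=3$ it is one of the surfaces found in~\cite{MS,ST}, and for $(n,a)=(4,-2)$ it appears in~\cite{DIV}.

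\begin{lemma}\label{lemma:example}
The hypersurface $\Sigma_a$ is totally umbilical with $\lambda=1/\cosh bs$. Every unit vector in $\spn\{E_1,E_n\}$ other than $\pm E_1$, at any point, is normal to a left translate of $\Sigma_a$.
\end{lemma}

\begin{proof}
Define $\omega(s)$ by $\sin\omega=\tanh bs$ and $\cos\omega=1/\cosh bs$. Then $\omega'=b\cos\omega$, and $\omega$ takes every value in $(-\frac\pi2,\frac\pi2)$. The fields
\[
T=\partial_s=\cos\omega\,E_1+\sin\omega\,E_n,\qquad N=\sin\omega\,E_1-\cos\omega\,E_n
\]
are tangent and normal to $\Sigma_a$, respectively. From~\eqref{eqn:nabla-model} we get $\nabla_{E_j}N=-\cos\omega\,E_j$ for $2\leq j\leq n-1$, and $\nabla_TN=(\omega'-a\cos\omega)T=-\cos\omega\,T$. Both assertions follow.
\end{proof}

When $n=3$, we denote by $\Sigma_a'\subset G_a^3$ the preimage of $\Sigma_{1/a}$ under~\eqref{eqn:swap}. Lemma~\ref{lemma:example} shows that $\lambda$ has no zeros on $\Sigma_a$ or $\Sigma'_a$, and that
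\begin{equation}\label{eqn:gradient}
|\df\lambda|^2=b^2\lambda^2(1-\lambda^2)\ \text{ on }\Sigma_a,\qquad
|\df\lambda|^2=b^2\lambda^2(1-a^{-2}\lambda^2)\ \text{ on }\Sigma'_a.
\end{equation}
So these two surfaces are not even locally congruent, except for $a=-1$, in which case~\eqref{eqn:swap} is an isometry.

\begin{theorem}[The model spaces]\label{thm:models}
Let $a\notin\{0,1\}$. The totally umbilical hypersurfaces of $G_a^n$ are the open subsets of the following ones:
\begin{enumerate}
\item the totally geodesic hypersurfaces $\{x=c\}$ and $\{y\cdot v=c\}$, where $c\in\R$ and $v\in\R^{n-2}\setminus\{0\}$;
\item the left translates of $\Sigma_a$;
\item if $n=3$, the left translates of $\Sigma'_a$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypersurfaces in (1) are fixed sets of isometric reflections, so all the listed hypersurfaces are totally umbilical. Put $\cD=\spn\{E_1,E_n\}$ and $\cV=\cD^\perp$. By Lemma~\ref{lemma:example}, each unit vector in $\cD\cup\cV$ is normal to one of those in (1) or (2).

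Let $\Sigma$ be totally umbilical. If its normal lies in $\cD$ along an open piece, then $E_2$ is tangent there and $\lambda=\langle\nabla_{E_2}E_2,N\rangle=-\langle E_n,N\rangle$. If the normal lies in $\cV$, then $\lambda=\langle\nabla_{E_n}E_n,N\rangle=0$. In both cases $\lambda$ is determined by $N$. By the uniqueness in Lemma~\ref{lemma:codazzi}, an open piece of $\Sigma$ lies in a hypersurface of type (1) or (2).

Suppose $n\geq4$, and let $\cA$ be the set associated with $W$ in Lemma~\ref{lemma:algebraic}. By~\eqref{eqn:codazzi}, it contains $\cD$, $\cV$ and $N$. If $N\notin\cD\cup\cV$, then $\cA$ contains $\cD+\R N$, which contains a non-zero vector $v_0\in\cV$. Adding one at a time the vectors of a basis of $\cV$ which are not orthogonal to $v_0$, we see that $\cA$ is the whole tangent space. Then the trace-free tensor $W$ has constant curvature and vanishes, a contradiction. So the previous paragraph applies to $\Sigma$.

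Suppose $n=3$. The non-zero quadratic form $\langle C\,\cdot,\cdot\rangle$ vanishes on $\cD$ by Lemma~\ref{lemma:codazzi}, and also on $\spn\{E_2,E_3\}$ in view of~\eqref{eqn:swap}. Its zero set is thus the union of these two planes, and $N$ stays in one of them along an open piece of $\Sigma$. Using~\eqref{eqn:swap} in the second case, we again find an open piece of $\Sigma$ in a listed hypersurface.

Let $\Sigma_0$ be the listed hypersurface so obtained. The points of $\Sigma$ having a neighborhood contained in $\Sigma_0$ form a non-empty open set. It is also closed, by Lemma~\ref{lemma:codazzi} and because $\Sigma_0$ is properly embedded. Hence $\Sigma\subset\Sigma_0$.
\end{proof}

\section{The general case}\label{sec:general}

Let $M$ be locally homogeneous, let $\cU$ be as in Section~\ref{sec:homogeneous}, and let $\Sigma\subset\cU$ be an embedded totally umbilical hypersurface with unit normal $N$. Following~\cite{Nik}, for $q\in\cU$ we define
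\[
\cN_q=\{\df\rho(N_x):x\in\Sigma,\ \rho\text{ admissible},\ \rho(x)=q\},\qquad\cD_q=\spn\cN_q .
\]
The set $\cN_q$ is connected, being the image of $K_0\times\Sigma$ under the continuous map $(h,x)\mapsto\df\psi_q\,h\,(\df\psi_x)^{-1}N_x$. The subspaces $\cD_q$ form an invariant distribution $\cD$, whose rank we denote by $k$. We call \emph{translates} of $\Sigma$ the images of its open pieces under admissible isometries. They are totally umbilical, their normals lie in $\cD$, and every vector of $\cN_q$ is the normal at $q$ of some translate.

\begin{proposition}\label{prop:rank}
If $M$ is not conformally flat, then $k<n$, possibly after replacing $\Sigma$ by an open piece.
\end{proposition}

\begin{proof}
If $n\geq4$ and $k=n$, then~\eqref{eqn:codazzi} and Lemma~\ref{lemma:algebraic} b) give $W=0$. So we assume $n=3$. The operator $C\neq0$ is invariant and trace-free, so its eigenvalues $\beta_1,\beta_2,\beta_3$ are constants with zero sum. By Lemma~\ref{lemma:codazzi}, $\langle CN,N\rangle=0$ on every totally umbilical surface.

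If $\det C=0$, we can write $\beta_1=-\beta_2\neq0$ and $\beta_3=0$, with an invariant orthonormal eigenframe $\{E_1,E_2,E_3\}$. The null cone of $C$ is the union of the two invariant distributions $\spn\{E_1\pm E_2,E_3\}$. Along some open piece of $\Sigma$ the normal stays in one of them, and for this piece $k\leq2$.

Let us now suppose that $\det C\neq0$ and $k=3$. Then $\cN_q$ is connected and is not a point, so it contains an arc of the spherical conic $\langle CN,N\rangle=0$. We will find a unit eigenvector field $E$ of $C$ such that $X\mapsto\nabla_XE$ is a multiple of the identity on $E^\perp$. Then $E^\perp$ is integrable with totally umbilical leaves, so $\langle CE,E\rangle=0$, which contradicts $\det C\neq0$. There are two cases.
\begin{itemize}
\item Two eigenvalues coincide. Let $E$ be an invariant unit eigenvector field for the remaining one. Then $\langle N,E\rangle^2=\frac13$ on every translate of $\Sigma$. Differentiating in the tangent direction $T=N\times E$ gives $\langle N,\nabla_TE\rangle=0$. As $\langle E,\nabla_TE\rangle=0$, the vector $\nabla_TE$ is proportional to $T$. Letting $N$ vary in $\cN_q$, we obtain infinitely many eigendirections of $\nabla E$ in the plane $E^\perp$, so $\nabla E$ is a multiple of the identity there.

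\item The eigenvalues are distinct. Let $\{E_1,E_2,E_3\}$ be a positive invariant orthonormal eigenframe, and define an endomorphism $\Omega$ by $\nabla_XE_i=\Omega X\times E_i$. On a translate of $\Sigma$, write $N=\sum\nu_iE_i$, so that $\sum\beta_i\nu_i^2=0$. Consider the tangent vector
\[
T=N\times CN=(\beta_3-\beta_2)t_1E_1+(\beta_1-\beta_3)t_2E_2+(\beta_2-\beta_1)t_3E_3,
\]
where $(t_1,t_2,t_3)=(\nu_2\nu_3,\nu_3\nu_1,\nu_1\nu_2)$. We have
\[
-\lambda T=\nabla_TN=\sum T(\nu_i)E_i+\Omega T\times N .
\]
Taking the inner product with $CN$ and using $\sum\beta_i\nu_iT(\nu_i)=0$, we get $\langle\Omega T,T\rangle=0$.

At a point $q$, write $\langle\Omega T,T\rangle=\sum a_{ij}t_it_j$. Here the $a_{ij}=a_{ji}$ are the entries of the symmetric part of $\Omega$ multiplied by non-zero numbers. This quartic form in $\nu$ vanishes on an arc of the irreducible conic $\sum\beta_i\nu_i^2=0$, so it is divisible by $\sum\beta_i\nu_i^2$. Setting $\nu_1=0$, we find that $\beta_2\nu_2^2+\beta_3\nu_3^2$ divides $a_{11}\nu_2^2\nu_3^2$, so $a_{11}=0$. Likewise $a_{22}=a_{33}=0$. The quartic is then
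\[
2\nu_1\nu_2\nu_3(a_{23}\nu_1+a_{13}\nu_2+a_{12}\nu_3),
\]
which has an irreducible quadratic factor only if it is zero. Hence $\Omega$ is skew-symmetric. For $X\perp E_1$ we get
\[
\langle\nabla_XE_1,E_1\times X\rangle=-\langle\Omega X,X\rangle=0,
\]
so $\nabla_XE_1$ is proportional to $X$, and we can take $E=E_1$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
In a unimodular group, the equation $\langle CN,N\rangle=0$ is the quadratic relation between the angle functions obtained by direct computation in~\cite[Section~3]{MS}.
\end{remark}

In the next three lemmas we assume $k<n$, and we write $\cV=\cD^\perp$. The first one adapts~\cite[Lemma~1]{Nik} to our setting.

\begin{lemma}\label{lemma:foliations}
The distributions $\cV$ and $\cD$ are integrable with totally umbilical leaves. Their mean curvature vectors, $H\in\cD$ and $Z\in\cV$ respectively, are invariant, and $\lambda=\langle H,N\rangle$ on every translate of $\Sigma$.
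\end{lemma}

\begin{proof}
Given $q$, choose translates $\Sigma_1,\dots,\Sigma_k$ through $q$ whose normals $N_1,\dots,N_k$ form a basis of $\cD_q$. Near $q$ they meet transversally in a submanifold with normal bundle $\cD$, which is an integral manifold of $\cV$. Thus $\cV$ is integrable. The second fundamental form $\sigma$ of this submanifold satisfies $\langle\sigma(U,U'),N_i\rangle=\lambda_i\langle U,U'\rangle$ for all $i$, where $\lambda_i$ is the umbilicity function of $\Sigma_i$. So it is totally umbilical and $\langle H,N_i\rangle=\lambda_i$. Any translate through $q$ can be taken as $\Sigma_1$.

Now let $U$ be a section of $\cV$, and define an endomorphism $A$ of $\cD_q$ by $\langle AY,X\rangle=-\langle\nabla_XU,Y\rangle$. If $N\in\cN_q$ and $X\in\cD_q$ is orthogonal to $N$, then $X$ is tangent to the corresponding translate, and
\[
\langle AN,X\rangle=\langle U,\nabla_XN\rangle=-\lambda\langle U,X\rangle=0 .
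\]
So every $N\in\cN_q$ is an eigenvector of $A$. The eigenvalue $\langle AN,N\rangle$ is continuous on the connected set $\cN_q$ and takes finitely many values, so it is constant. Hence $A$ is a multiple of the identity. This means that there is a section $Z$ of $\cV$ such that the $\cV$-component of $\nabla_XY$ is $\langle X,Y\rangle Z$ for all sections $X,Y$ of $\cD$. Therefore $\cD$ is integrable with totally umbilical leaves. The fields $H$ and $Z$ are invariant because $\cD$ is.
\end{proof}

Consider the invariant $1$-form
\[
\theta=\langle H+Z,\cdot\rangle .
\]
Our goal is to show that it is closed when $\Sigma$ is not totally geodesic. The reason is different for $k\geq2$ and for $k=1$.

\begin{lemma}\label{lemma:closed1}
If $k\geq2$, then $\df\theta=0$.
\end{lemma}

\begin{proof}
Write a small open set as $M_1\times M_2$, with coordinates $(u,v)$, so that the factors are tangent to $\cD$ and $\cV$. Lemma~\ref{lemma:foliations} gives
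\[
\partial_{u_i}\langle\partial_{v_j},\partial_{v_l}\rangle=-2\langle H,\partial_{u_i}\rangle\langle\partial_{v_j},\partial_{v_l}\rangle,
\]
so the conformal class of the metric on $\{u\}\times M_2$ does not depend on $u$. The same holds for the other factor (cf.~\cite{PR}). Thus $g$ is conformal to
\[
\widehat g=e^{2f}g_1+g_2,
\]
where $g_i$ is a metric on $M_i$ and $f=f(u,v)$.

Take $q=(u,v)$ and $N\in\cN_q\subset T_uM_1$. The corresponding translate of $\Sigma$ is tangent to $\cV$, so near $q$ it has the form $S\times M_2'$, where $S$ is a hypersurface of $M_1$ and $M_2'\subset M_2$ is open. It is totally umbilical for $\widehat g$, and contains the submanifolds $\{u'\}\times M_2'$, $u'\in S$, which are totally geodesic for $\widehat g$. So it is itself totally geodesic for $\widehat g$. Since its normal is tangent to $M_1$, it follows that $S$ is totally geodesic in $(M_1,e^{2f(\cdot,v')}g_1)$ for every $v'\in M_2'$. As $\dim S=k-1\geq1$, formula~\eqref{eqn:conformal-sigma} shows that the derivative of $f(\cdot,v')$ at $u$ in the direction $N$ is independent of $v'$. In other words, $N(\partial f/\partial v_j)=0$ at $q$ for all $j$.

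These vectors $N$ span $\cD_q$ and $q$ is arbitrary, so all mixed derivatives of $f$ vanish and $f=f_1(u)+f_2(v)$. Hence $e^{2h}g=e^{2f_1}g_1+e^{-2f_2}g_2$ for some function $h$. Both foliations are totally geodesic for this product metric, so~\eqref{eqn:conformal-sigma} gives $\grad h=H+Z$, that is, $\theta=\df h$.
\end{proof}

\begin{lemma}\label{lemma:closed2}
If $k=1$ and $H\neq0$, then $\df\theta=0$.
\end{lemma}

\begin{proof}
The distribution $\cD$ is spanned by an invariant unit field $N$. We have $H=\lambda N$ for a constant $\lambda\neq0$, as well as $Z=\nabla_NN$ and $\nabla_XN=-\lambda X$ for $X\in\cV$. The $1$-forms $\alpha$ and $\zeta$ dual to $N$ and $Z$ therefore satisfy
\[
\df\alpha=\alpha\wedge\zeta,\qquad\theta=\lambda\alpha+\zeta .
\]
If $\zeta=0$ there is nothing to prove, so we assume $\zeta\neq0$.

Let $\Lambda^j$ be the finite-dimensional space of invariant $j$-forms $\beta$ with $\iota_N\beta=0$. The pointwise inner product of two such forms is constant, which makes $\Lambda^j$ a Euclidean space. For $\beta\in\Lambda^j$ we decompose
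\[
\df\beta=\delta\beta+\alpha\wedge L\beta,\qquad\delta\beta\in\Lambda^{j+1},\quad L\beta\in\Lambda^j .
\]
Then $L\beta=\iota_N\df\beta$ is the Lie derivative of $\beta$ along $N$, so $L$ is a derivation. On vectors of $\cV$ we have $L\beta=\nabla_N\beta-j\lambda\beta$, and since $|\beta|$ is constant, $\langle L\beta,\beta\rangle=-j\lambda|\beta|^2$. Thus
\begin{equation}\label{eqn:spectrum}
L+j\lambda\,\mathrm{Id}\ \text{ is skew-symmetric on }\Lambda^j,
\end{equation}
and all eigenvalues of $L$ on $\Lambda^j$ have real part $-j\lambda$. Moreover, $\df^2\alpha=0$ and the $\alpha$-component of $\df^2\beta=0$ give
\begin{equation}\label{eqn:commutator}
\delta\zeta=0,\qquad\delta L\beta=L\delta\beta+\zeta\wedge L\beta .
\end{equation}

As $\lambda\neq0$, there is $\gamma\in\Lambda^1$ with $L\gamma=\zeta$. Define a linear map $\Phi:\Lambda^1\to\Lambda^2$ by $\Phi\beta=\delta\beta+\gamma\wedge L\beta$. By~\eqref{eqn:commutator},
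\[
L\Phi\beta=L\delta\beta+\zeta\wedge L\beta+\gamma\wedge L^2\beta=\Phi L\beta .
\]
The operator $L$ has disjoint spectra on $\Lambda^1$ and $\Lambda^2$ by~\eqref{eqn:spectrum}, so $\Phi=0$. In particular $0=\Phi\zeta=\gamma\wedge L^2\gamma$, so $L^2\gamma$ is a multiple of $\gamma$. Write $L=B-\lambda\,\mathrm{Id}$ on $\Lambda^1$, with $B$ skew-symmetric. Then
\[
0=\langle L^2\gamma,B\gamma\rangle=\langle B^2\gamma-2\lambda B\gamma+\lambda^2\gamma,B\gamma\rangle=-2\lambda|B\gamma|^2 .
\]
Hence $L\gamma=-\lambda\gamma$ and $L\zeta=-\lambda\zeta$. We conclude that $\df\theta=\alpha\wedge(\lambda\zeta+L\zeta)=0$.
\end{proof}

\begin{remark}
The hypothesis $H\neq0$ cannot be dropped. For the totally geodesic foliations of $\widetilde{\mathrm{SL}}_2(\R)$ described in~\cite{MS,Nik,Tsu}, the curves orthogonal to the leaves are helices with non-zero torsion, which means that $L\zeta\neq0$ while $\lambda=0$.
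\end{remark}

\begin{theorem}[The general case]\label{thm:main}
Let $M$ be a locally homogeneous Riemannian manifold of dimension $n\geq3$, and let $\Sigma$ be a totally umbilical hypersurface of $M$, of class $\mathcal C^2$, which is not totally geodesic. After rescaling the metric, exactly one of the following holds.
\begin{enumerate}
\item $M$ is locally isometric to $\R^n$, $\s^n$, $\h^n$, $\s^{n-1}\times\R$, $\h^{n-1}\times\R$, or $\s^k\times\h^{n-k}$ with $2\leq k\leq n-2$. Conformal charts map $\Sigma$ locally into round spheres or hyperplanes of $\R^n$.
\item $M$ is locally isometric to $G_a^n$ for some $a\notin\{0,1\}$, and near each of its points $\Sigma$ is mapped by a local isometry into the hypersurface $\Sigma_a$ given by~\eqref{eqn:sigma-a}.
\end{enumerate}
Conversely, every manifold locally isometric to one of these spaces contains totally umbilical hypersurfaces which are not totally geodesic.
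\end{theorem}

\begin{proof}
The converse follows from Lemma~\ref{lemma:example} in case (2), and by taking small spheres of a conformal chart in case (1). The two cases are exclusive because $G_a^n$ is not conformally flat. If $M$ is conformally flat, then (1) holds by Lemma~\ref{lemma:takagi}. So we assume that it is not.

By Proposition~\ref{prop:rank}, we can choose a piece of $\Sigma$ on which $\lambda\neq0$ and for which $k<n$. Lemma~\ref{lemma:foliations} gives $H\neq0$, and we rescale the metric so that the constant $|H|$ equals $1$. By Lemmas~\ref{lemma:closed1} and~\ref{lemma:closed2}, $\theta=-\df z$ for some function $z$ on $\cU$. Set $\widetilde g=e^{-2z}g$. By~\eqref{eqn:conformal-sigma} and Lemma~\ref{lemma:foliations}, the leaves of $\cD$, the leaves of $\cV$ and all translates of $\Sigma$ are totally geodesic for $\widetilde g$. In particular, $\widetilde g$ is locally a Riemannian product
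\[
(M_1,g_1)\times(M_2,g_2),\qquad TM_1=\cD,\quad TM_2=\cV .
\]

The connection of $\widetilde g$ is invariant, because~\eqref{eqn:conformal-connection} expresses it in terms of $g$ and $\theta$. Hence the curvature tensors $R_1$ and $R_2$ of the factors, regarded as tensors of type $(1,3)$ on $M$, are invariant. Their norms $c_i=|R_i|_g$ are thus constant, and
\begin{equation}\label{eqn:scaling}
|R_i|_{g_i}=c_i\,e^{2z},\qquad i\in\{1,2\}.
\end{equation}
The left-hand side is a function on $M_i$. The function $z$ does depend on the first factor, since the $\cD$-component of $\grad z$ is $-H\neq0$. It follows that $c_2=0$, so $M_2$ is flat. As $M$ is not conformally flat, $c_1\neq0$. Therefore $k\geq2$, and~\eqref{eqn:scaling} shows that $z$ is a function on $M_1$. In particular $\grad z=-H$ has unit length.

The translates of $\Sigma$ are totally geodesic for $\widetilde g$, so~\eqref{eqn:codazzi-coordinates} gives $R_1(X,Y)N=0$ whenever $N\in\cN_q$ and $X,Y\in\cD_q$ are orthogonal to $N$. By Lemma~\ref{lemma:algebraic} b), the sectional curvature of $M_1$ depends only on the point. If $k\geq3$, it is constant by Schur's lemma, and~\eqref{eqn:scaling} forces $z$ to be constant, which is false. Hence $k=2$.

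Now $g=e^{2z}g_1+e^{2z}|\df y|^2$, where $y$ are Euclidean coordinates on $M_2$. On the surface $(M_1,e^{2z}g_1)$ the function $z$ has unit gradient, so locally $e^{2z}g_1=f(x,z)^2\df x^2+\df z^2$ with $f>0$. The unit field $E=f^{-1}\partial_x$ spans the invariant line field $\cD\cap H^\perp$. Therefore the function
\[
\partial_z\log f=\langle\nabla_E\grad z,E\rangle=-\langle\nabla_EH,E\rangle
\]
is invariant, so it is a constant $a$. After a change of the coordinate $x$ we get $f=e^{az}$, and $g$ is the metric~\eqref{eqn:model}. By local homogeneity, $M$ is locally isometric to $G_a^n$ around every point, and $a\notin\{0,1\}$ because $M$ is not conformally flat.

Finally, we apply Theorem~\ref{thm:models} near each point of the original hypersurface $\Sigma$. Locally, $\lambda$ vanishes either identically or nowhere, so it has no zeros on $\Sigma$ by connectedness. This proves (2) if $n\geq4$, and also if $n=3$ and $a=-1$. If $n=3$ and $a\neq-1$, the two relations~\eqref{eqn:gradient} cannot hold at the same point, so $\Sigma$ is everywhere modelled on $\Sigma_a$ or everywhere on $\Sigma_a'$. In the latter case we use~\eqref{eqn:swap} to replace $a$ by $1/a$.
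\end{proof}

Totally umbilical hypersurfaces of a homogeneous space lift to its universal cover, so the next statement covers all homogeneous spaces. Items (3)--(5) are due to Nikolayevsky.

\begin{corollary}\label{coro:complete}
Let $\Sigma$ be a totally umbilical hypersurface of a simply-connected homogeneous Riemannian manifold $M$ of dimension $n\geq3$. Up to rescaling and isometries, one of the following holds.
\begin{enumerate}
\item $M$ is one of the spaces in Lemma~\ref{lemma:takagi}, and $\Sigma$ corresponds locally to a round sphere or a hyperplane under conformal charts.
\item $M=G_a^n$ with $a\notin\{0,1\}$, and $\Sigma\subset\Sigma_a$.
\item $M=M_1\times M_2$, where $M_1$ has constant curvature and $M_2$ is homogeneous, and $\Sigma\subset F\times M_2$ for a totally geodesic hypersurface $F\subset M_1$.
\item $M=\R^m\times M_2$ with the metric $\chi\,|\df y|^2+g_2$, where $(M_2,g_2)=G/K$ is homogeneous and $\chi:G\to\R^+$ is a non-trivial homomorphism with $\chi(K)=1$, and $\Sigma\subset\R^{m-1}\times M_2$.
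\item There is a Riemannian submersion $\pi:M\to\widetilde{\mathrm{SL}}_2(\R)$ onto a left-invariant metric having a totally geodesic two-dimensional subgroup $F$, and $\Sigma\subset\pi^{-1}(F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\Sigma$ is totally geodesic, then one of (3)--(5) holds by~\cite[Theorems~1 and~2]{Nik}. Otherwise we apply Theorem~\ref{thm:main}. Simply-connected homogeneous spaces are complete and analytic, so local isometries between them extend to global ones. The global assertion about $\Sigma$ in (2) then follows from Theorem~\ref{thm:models}.
\end{proof}

\begin{corollary}\label{coro:spheres}
Let $M$ be a locally homogeneous manifold containing a totally umbilical hypersurface which is not totally geodesic. If $\lambda$ is constant, and in particular if $M$ is Einstein, then $M$ has constant sectional curvature.
\end{corollary}

\begin{proof}
If $M$ is Einstein, then $\lambda$ is constant by~\eqref{eqn:codazzi}. A constant $\lambda$ rules out case (2) of Theorem~\ref{thm:main}, by Lemma~\ref{lemma:example}. In the three products of case (1), the factors are the eigendistributions of $P$. By~\eqref{eqn:codazzi}, $N$ is an eigenvector of $P$, so it is tangent to one factor. Then $\Sigma$ contains geodesics of the other factor and $\lambda=0$, a contradiction.
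\end{proof}

\begin{remark}
The shortness of the list in Theorem~\ref{thm:main} is specific to codimension one. Let $(B,g_B)$ be any Lie group with a left-invariant metric, and let $\chi:B\to\R$ be a non-trivial homomorphism. The metric $g_B+e^{2\chi}|\df y|^2$ on $B\times\R^m$ is homogeneous, and it is conformal to the product $e^{-2\chi}g_B+|\df y|^2$. Hence $\gamma\times\R^m$ is totally umbilical for every geodesic $\gamma$ of $e^{-2\chi}g_B$, and by~\eqref{eqn:conformal-sigma} it is totally geodesic only if $\gamma$ is everywhere tangent to $\grad\chi$. The hypersurfaces $\Sigma_a$ arise in this way with $\dim B=2$, whereas in codimension two $B$ can already be any non-unimodular three-dimensional group with any left-invariant metric.
\end{remark}

\end{document}
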